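\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\tilde H^s(\Omega)}
\newcommand{\Cz}{C_0(\overline\Omega)}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ul}{\underline u}

\begin{document}

\title[Global bifurcation for a singular fractional equation]{A short proof of global bifurcation for a fractional equation with singular nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adimurthi, Giacomoni and Santra described the solution set of
\[
(P_\lambda)\qquad (-\Delta)^s u=\lambda\bigl(K(x)u^{-\delta}+f(u)\bigr),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
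\]
where $f$ is superlinear and $K$ may blow up at $\partial\Omega$. Their main theorem gives the boundary behaviour and the regularity of solutions, an unbounded continuum, a $C^2$ curve of minimal solutions, and a turning point when the extremal solution is bounded. We give a short proof of the whole theorem under its original hypotheses. It rests on one explicit barrier, a concave function of the first eigenfunction, which covers the three boundary regimes at once. Green function estimates, regularized singular problems and the differentiation of a nonlinear solution operator are not needed.
\end{abstract}
\maketitle

\section{Introduction}

Fix $0<s<1$, $\delta>0$, $0\le\beta<2s$ and a bounded $C^{1,1}$ domain $\Omega\subset\R^N$ with $N>2s$. This note concerns Problem $(P_\lambda)$, whose operator we abbreviate as
\[
Lu(x)=(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
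\]
Functions on $\Omega$ are extended by zero, and $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$. We write $a\asymp b$ if $a/b$ lies between two positive constants. The weight $K$ is locally H\"older continuous, with $K\asymp d^{-\beta}$ in $\Omega$. The hypotheses on $f$ are those of \cite{AGS}:
\begin{itemize}
\item[\bf(f1)] $f\in C^2([0,\infty))$, $f(0)=0$ and $f>0$ on $(0,\infty)$;
\item[\bf(f2)] $g(x,t)=K(x)t^{-\delta}+f(t)$ is strictly convex in $t>0$ for each $x\in\Omega$;
\item[\bf(f3)] $\lim_{t\to\infty}f(t)/t=\infty$ and $\liminf_{t\to\infty}tf'(t)/f(t)>1$.
\end{itemize}
We write $g(u)$ for $g(\cdot,u(\cdot))$, and primes on $g$ are derivatives in $t$.

For $s=1$, the boundary behaviour of solutions to singular problems goes back to \cite{CRT} and \cite{LM}, and branches of solutions are studied in \cite{HMV}, \cite{DGPS}, \cite{BGP} and \cite{GG}. For $s<1$, existence and multiplicity were obtained variationally in \cite{BDMP} and \cite{GMS}. The global description of the solution set is due to Adimurthi, Giacomoni and Santra \cite{AGS}. They begin by solving the pure singular problem
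\[
(P_s)\qquad Lu=K(x)u^{-\delta},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega
\]
through regularization. Its boundary behaviour comes from estimates of Green potentials, in three separate cases, one of which needs a logarithmic refinement and an infinite iteration. They then build minimal solutions by monotone iteration, study the principal eigenvalue of the linearization, and show that the solution of $Lu-\lambda Ku^{-\delta}=h$ is a $C^2$ function of $(\lambda,h)$.

The boundary estimates have since been extended to other operators. The Green kernel is used in \cite{ANR}. In \cite{AGW}, half-space barriers are transported to $\Omega$, with a small loss in the exponent when $\beta/s+\delta\le1$. We know of no other proof of the full bifurcation theorem of \cite{AGS}. Our purpose is to give one that avoids the steps just listed.

To state the theorem we need some notation. The space $\Hs$ consists of the functions of $H^s(\R^N)$ vanishing outside $\Omega$. It carries the scalar product and norm
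\[
\langle u,v\rangle=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad \|u\|^2=\langle u,u\rangle .
\]
For $u\in L^1(\Omega)$, $Lu$ is the distribution $\zeta\mapsto\int_\Omega uL\zeta$, $\zeta\in C_c^\infty(\Omega)$.

\begin{defi}\label{def-sol}
A weak solution to $(P_\lambda)$, $\lambda>0$, is a function $u\in L^1(\Omega)$ with a positive lower bound on each compact subset of $\Omega$, such that $g(u)\in L^1_{\rm loc}(\Omega)$ and $Lu=\lambda g(u)$. We set
\[
\cS=\{(0,0)\}\cup\{(\lambda,u)\in(0,\infty)\times\Cz:\ u\text{ is a weak solution to }(P_\lambda)\},
\]
with the topology of $\R\times\Cz$.
\end{defi}

The larger class of test functions used in \cite{AGS} gives the same solutions; see Remark~\ref{rem-test}.

\begin{defi}
A number $\Lambda_a$ is an asymptotic bifurcation point of $\cC\subset\cS$ if there are $(\lambda_n,u_n)\in\cC$ with $\lambda_n\to\Lambda_a$ and $\|u_n\|_\infty\to\infty$.
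\end{defi}

Let $\lambda_1>0$ be the first eigenvalue of $L$ in $\Hs$, and $\phi_1$ the positive eigenfunction with $\max\phi_1=1$. Put $\sigma=\beta/s+\delta$ and $\theta=\frac{2s-\beta}{s(1+\delta)}$. Define $\omega$ on $(0,1]$ and an exponent $\gamma$ by
\[
\begin{array}{lll}
\omega(t)=t, & \gamma=s, & \text{if }\sigma<1,\\[2pt]
\omega(t)=t\,(\ln(2/t))^{1/(1+\delta)},\quad & \gamma\in(0,s)\text{ arbitrary},\quad & \text{if }\sigma=1,\\[2pt]
\omega(t)=t^\theta, & \gamma=s\theta=\frac{2s-\beta}{1+\delta}, & \text{if }\sigma>1 .
\end{array}
\]
In the last case $0<\theta<1$. Finally, let
\[
\phi_{\delta,\beta}=\omega(\phi_1),\qquad C^+_{\phi_{\delta,\beta}}(\Omega)=\{u\in\Cz:\ u\asymp\phi_{\delta,\beta}\}.
\]

\begin{theo}[{\cite[Theorem 1.6]{AGS}}]\label{main}
Assume {\bf(f1)}--{\bf(f3)} and
\begin{equation}\label{H}
2\beta+\delta(2s-1)<1+2s .
\end{equation}
There is $\Lambda\in(0,\infty)$ with the following properties.
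\begin{itemize}
\item[i)] $\cS\setminus\{(0,0)\}\subset(0,\Lambda]\times\bigl(C^\gamma(\R^N)\cap\Hs\cap C^+_{\phi_{\delta,\beta}}(\Omega)\bigr)$.
\item[ii)] The connected component $\cC$ of $(0,0)$ in $\cS$ is unbounded. For $0<\lambda<\Lambda$, $(P_\lambda)$ has a minimal weak solution $u_\lambda$, and $(\lambda,u_\lambda)\in\cC$. As $\lambda\uparrow\Lambda$, $u_\lambda$ converges in $\Hs$ to a weak solution $u_\Lambda$ of $(P_\Lambda)$.
\item[iii)] The map $\lambda\mapsto u_\lambda$ is $C^2$ from $(0,\Lambda)$ to $\Cz$.
\item[iv)] If $u_\Lambda\in L^\infty(\Omega)$, then near $(\Lambda,u_\Lambda)$ the set $\cS$ is a single $C^2$ curve $t\mapsto(\lambda(t),u(t))\in\cC$, $|t|<t_0$, with
\[
\lambda(0)=\Lambda,\quad u(0)=u_\Lambda,\quad u'(0)\ne0,\quad\lambda'(0)=0,\quad\lambda''(0)<0 .
\]
\item[v)] $\cC$ has an asymptotic bifurcation point $\Lambda_a\in[0,\Lambda]$.
\end{itemize}
\end{theo}

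The proof has three steps.
\begin{enumerate}
\item We exhibit $\psi=\Phi(\phi_1)\asymp\phi_{\delta,\beta}$ with $L\psi\asymp K\psi^{-\delta}$. The point is the estimate $L\,\Phi(\phi_1)\asymp-\Phi''(\phi_1)$, which reduces the choice of $\Phi$ to two integrations.
\item We measure right-hand sides against $L\psi$. The singular term then becomes an ordinary smooth superposition operator. Truncating it at a multiple of $\psi$ gives a compact fixed point problem equivalent to $(P_\lambda)$, without first solving $(P_s)$.
\item The difference of two ordered solutions at different parameters is a strict supersolution of the linearized equation. This one fact gives minimality, nondegeneracy and stability.
\end{enumerate}

Much of this has classical sources. The barrier is a nonlocal version of the eigenfunction barriers of Lazer and McKenna \cite{LM} and of the one-dimensional profiles of \cite{CRT}. We obtain it by bounding, on both sides, the remainder in the C\'ordoba--C\'ordoba inequality \cite{CC}. The rescaling that gives H\"older bounds comes from \cite{RS} and is also used in \cite{AGS}. Differentiation inside the positive cone of a weighted space appears in \cite{HMV}, \cite{Da} and \cite{BGP}, and for $\sigma<1$ in \cite[Theorem 1.8]{AGS}. Truncation, sweeping and the use of convexity along the minimal branch and at its turning point are standard for regular problems; see \cite{Am} and \cite{CR}. So is the passage from a supersolution to stability by Picone's identity; for nonlocal versions see \cite{FS} and \cite[Appendix A]{MEMS}. We follow \cite{AGS} in using Rabinowitz's theorem and in deducing the energy bound from stability and {\bf(f3)}.

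Besides textbook functional analysis, we quote four results. None of them involves a singular equation. Fix $\alpha\in(s,\min\{1,2s\})$.
\begin{itemize}
\item[\bf(R1)] For $h\in L^\infty(\Omega)$, the solution $u\in\Hs$ of $\langle u,\cdot\rangle=\int_\Omega h\,\cdot$ belongs to $\Cz$ (\cite[Proposition 1.1]{RS}).
\item[\bf(R2)] If $w\in C_c(\R^N)$ and $Lw$ is bounded in $B_{1/2}$, then
\[
\|w\|_{C^\alpha(B_{1/10})}\le C\Bigl(\|Lw\|_{L^\infty(B_{1/2})}+\|w\|_{L^\infty(B_{1/2})}+\int_{\R^N}\frac{|w(z)|\,dz}{(1+|z|)^{N+2s}}\Bigr)
\]
(\cite[Corollary 2.5]{RS}, rescaled and applied to mollifications of $w$).
\item[\bf(R3)] $\phi_1\in\Cz\cap C^\infty(\Omega)$ and $\phi_1\asymp d^s$ (see \cite{CKS} and \cite{RS}).
\item[\bf(R4)] Let $E$ be a real Banach space and let $T:[0,\infty)\times E\to E$ be continuous and compact, with $T(0,\cdot)=0$. Then the component of $(0,0)$ in $\{(\lambda,u):u=T(\lambda,u)\}$ is unbounded (\cite[Theorem 3.2]{Ra}).
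\end{itemize}

Section~\ref{sec-barrier} contains the barrier and its linear consequences. Theorem~\ref{main} is proved in Section~\ref{sec-bif}, and Section~\ref{sec-app} applies the same tools to $(P_s)$. The appendix proves the form of the maximum principle that we use.

\section{A barrier for the pure singular problem $(P_s)$}\label{sec-barrier}

We first rescale the interior estimate.

\begin{lemm}\label{holder}
Let $0<b\le s$, and let $u\in\Cz$ satisfy $|u|\le d^{\,b}$ and $|Lu|\le d^{\,b-2s}$ in $\Omega$. Then, with $C$ independent of $u$,
\[
|u(x+d(x)z)-u(x)|\le C\,d(x)^b\min\{|z|^\alpha,|z|^b\}\qquad(x\in\Omega,\ z\in\R^N).
\]
In particular $\|u\|_{C^b(\R^N)}\le C$.
\end{lemm}

\begin{proof}[Proof of Lemma~\ref{holder}]
The function $w(z)=d(x)^{-b}u(x+d(x)z)$ satisfies $|w(z)|\le(1+|z|)^b$ in $\R^N$ and $|Lw|\le4$ in $B_{1/2}$. The first bound gives the claim for $|z|\ge1/10$, and {\bf(R2)} gives it for $|z|<1/10$.
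\end{proof}

By the exterior ball condition, $B_{2d(x)}(x)\setminus\Omega$ contains a ball of radius $c\,d(x)$. Hence
\begin{equation}\label{ext}
\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+2s}}\ge c\,d(x)^{-2s}\qquad(x\in\Omega).
\end{equation}

\begin{prop}\label{barrier}
There is $\psi\in\Cz\cap C^2(\Omega)$ such that $\psi\asymp\phi_{\delta,\beta}$ and $L\psi\asymp K\psi^{-\delta}$ in $\Omega$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{barrier}]
Let $m(t)=t^{-\beta/s}\omega(t)^{-\delta}$ on $(0,1]$. In the three cases, $m(t)$ equals
\[
t^{-\sigma},\qquad t^{-1}(\ln(2/t))^{-\delta/(1+\delta)},\qquad t^{\theta-2}.
\]
The exponent of $t$ always lies in $(-2,0)$. So there is $\eta\in(0,1)$ such that
\begin{equation}\label{scale}
m(\xi t)\le C\,m(t)\max\{\xi^{-\eta},\xi^{\eta-2}\}\qquad\text{whenever }t,\ \xi t\in(0,1].
\end{equation}
In particular $m(r)\ge c\,m(t)$ for $r\le t$, and $\inf m>0$. Define
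\[
\Phi(t)=\int_0^1\min\{t,r\}\,m(r)\,dr,\qquad \psi=\Phi(\phi_1).
\]
Then $\Phi(0)=0$, $\Phi''=-m$ and $0\le t\Phi'(t)\le\Phi(1)$. As $t\to0$, direct integration shows that $\Phi(t)/\omega(t)$ tends to $\frac1{1-\sigma}$, $1+\delta$ and $\frac1{\theta(1-\theta)}$ respectively. Thus $\psi\asymp\phi_{\delta,\beta}$ and $K\psi^{-\delta}\asymp m(\phi_1)$. It remains to prove that $L\psi\asymp m(\phi_1)$.

Fix $x\in\Omega$ and put $t=\phi_1(x)$, so that $t^2\asymp d(x)^{2s}$. For $0\le\tau\le1/t$, consider the Taylor remainder
\[
B(\tau)=\Phi(t)+\Phi'(t)(\tau t-t)-\Phi(\tau t)=t^2\int_1^\tau(\tau-\xi)\,m(\xi t)\,d\xi\ \ge0 .
\]
Since $\psi(x)-\psi(y)=\Phi'(t)(\phi_1(x)-\phi_1(y))+B(\phi_1(y)/t)$, we have
\begin{equation}\label{chain}
L\psi(x)=\lambda_1t\,\Phi'(t)+c_{N,s}\int_{\R^N}\frac{B(\phi_1(y)/t)}{|x-y|^{N+2s}}\,dy .
\end{equation}
The first term lies between $0$ and $Cm(t)$.

For the lower bound, keep only $y\notin\Omega$ in the integral. As $B(0)=\int_0^tr\,m(r)\,dr\ge c\,t^2m(t)$, \eqref{ext} gives $L\psi(x)\ge c\,m(t)$.

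For the upper bound, \eqref{scale} yields
\[
B(\tau)\le C\,t^2m(t)\min\{|\tau-1|^2,|\tau-1|^{2-\eta}\}.
\]
Indeed, up to a constant, $B(\tau)/(t^2m(t))$ is at most $\int_0^1\xi^{\eta-1}d\xi$ for $\tau\le\frac12$, at most $|\tau-1|^2$ for $\frac12\le\tau\le2$, and at most $\tau\int_0^\tau\xi^{-\eta}d\xi$ for $\tau\ge2$. Now write $y=x+d(x)z$. Lemma~\ref{holder}, applied with $b=s$ to a multiple of $\phi_1$, gives $|\phi_1(y)/t-1|\le C\min\{|z|^\alpha,|z|^s\}$. The integral in \eqref{chain} is therefore at most
\[
C\,\frac{t^2m(t)}{d(x)^{2s}}\int_{\R^N}\frac{\min\{|z|^{2\alpha},|z|^{(2-\eta)s}\}}{|z|^{N+2s}}\,dz\le C\,m(t),
\]
because $(2-\eta)s<2s<2\alpha$.
\end{proof}

From now on $\rho=L\psi$. From $\psi\asymp\omega(\phi_1)$ and $\rho\asymp m(\phi_1)$ we read off
\begin{equation}\label{sizes}
c\,\phi_1\le\psi\le C\,d^{\gamma},\qquad c\le\rho\le C\,d^{\gamma-2s}.
\end{equation}
For $\sigma>1$, condition \eqref{H} says exactly that $2\gamma-2s>-1$. This inequality also holds for $\sigma<1$, and for $\sigma=1$ with $\gamma$ close to $s$. Consequently
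\begin{equation}\label{finite}
\int_\Omega\rho\,\psi<\infty\qquad\text{under \eqref{H}}.
\end{equation}

All our comparisons use the following standard maximum principle, proved in the appendix.

\begin{lemm}\label{MP}
Let $w\in L^1(\Omega)$ be bounded above by a function of $\Cz$. If $Lw\in L^1_{\rm loc}(\Omega)$ and $Lw\le0$ a.e.\ on $\{w>0\}$, then $w\le0$.
\end{lemm}

The barrier determines the spaces in which we work:
\begin{gather*}
Y=\{h:\ h/\rho\in L^\infty(\Omega)\},\qquad \|h\|_Y=\|h/\rho\|_\infty,\\
X=\{u\in\Cz:\ Lu\in Y\},\qquad\|u\|_X=\|Lu\|_Y .
\end{gather*}
By \eqref{sizes}, $L^\infty(\Omega)$ embeds continuously in $Y$. Test functions will be taken in
\[
Z=\{z\in\Hs:\ z/\psi\in L^\infty(\Omega)\}.
\]

\begin{lemm}\label{linear}
\begin{itemize}
\item[i)] For $u\in X$ we have $|u|\le\|u\|_X\,\psi$ and $\|u\|_{C^\gamma(\R^N)}\le C\|u\|_X$. In particular $X$ embeds compactly in $\Cz$.
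\item[ii)] $L:X\to Y$ is bijective, so $X$ is a Banach space. If $(h_n)$ is bounded in $Y$ and $h_n\to h$ a.e., then $L^{-1}h_n\to L^{-1}h$ uniformly.
\item[iii)] If $0\le V\le M\rho/\psi$, then $L+V:X\to Y$ is invertible and $\|(L+V)^{-1}\|\le1+M$.
\item[iv)] Under \eqref{H}, $X\subset Z$ and $\langle u,z\rangle=\int_\Omega z\,Lu$ for all $u\in X$ and $z\in Z$.
\end{itemize}
\end{lemm}

\begin{proof}[Proof of Lemma~\ref{linear}]
Let $V$ be as in iii), let $u\in X$ and put $k=\|(L+V)u\|_Y$. If $k<\infty$, then $L(\pm u-k\psi)\le\mp Vu\le0$ on $\{\pm u>k\psi\}$. Lemma~\ref{MP} gives
\begin{equation}\label{apriori}
|u|\le\|(L+V)u\|_Y\,\psi .
\end{equation}
Assertion i) follows from the case $V=0$, \eqref{sizes} and Lemma~\ref{holder}.

Suppose that $(u_n)$ is bounded in $X$ and $Lu_n\to h$ a.e. By i), $(u_n)$ is relatively compact in $\Cz$. Each limit point solves $Lu=h$, by dominated convergence, and by i) this equation has at most one solution in $X$. So $u_n$ converges uniformly to that solution. Given any $h\in Y$, {\bf(R1)} provides such a sequence, with $u_n\in\Hs$ and $Lu_n=h\mathbf 1_{\{d>1/n\}}$. This proves ii).

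The last sequence satisfies $\|u_n\|^2=\int_\Omega u_nLu_n\le\|h\|_Y^2\int_\Omega\rho\psi$. Under \eqref{H} it therefore converges weakly in $\Hs$ as well. Passing to the limit in $\langle u_n,z\rangle=\int_\Omega zLu_n$ by means of \eqref{finite} gives iv).

Finally, \eqref{apriori} implies $\|u\|_X\le(1+M)\|(L+tV)u\|_Y$ for $0\le t\le1$. So iii) follows from ii) by the method of continuity.
\end{proof}

\section{Global bifurcation results}\label{sec-bif}

In this section the hypotheses of Theorem~\ref{main} are in force. Let
\[
X^+=\{u\in X:\ \inf\nolimits_\Omega u/\psi>0\},
\]
which is open in $X$ by Lemma~\ref{linear} i). Choose $\kappa>0$ with $\kappa^{1+\delta}\rho\le K\psi^{-\delta}$. For $\lambda>0$,
\begin{equation}\label{sub}
\ul_\lambda=\kappa\lambda^{1/(1+\delta)}\psi\qquad\text{satisfies}\qquad L\ul_\lambda\le\lambda K\ul_\lambda^{-\delta}.
\end{equation}
Define $T:[0,\infty)\times\Cz\to\Cz$ by $T(0,u)=0$ and
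\[
T(\lambda,u)=\lambda L^{-1}g\bigl(\max\{u,\ul_\lambda\}\bigr)\qquad(\lambda>0).
\]
Since $K\psi^{-\delta}\le C\rho$, this map is well defined, and
\begin{equation}\label{Tbound}
\|T(\lambda,u)\|_X\le C_R\,\lambda^{1/(1+\delta)}\qquad\text{if }\lambda+\|u\|_\infty\le R .
\end{equation}

\begin{prop}\label{continuum}
The map $T$ is continuous and compact, and $\cS=\{(\lambda,u):u=T(\lambda,u)\}$. The component $\cC$ is closed and unbounded. The number $\Lambda=\sup\{\lambda:(\lambda,u)\in\cS\}$ is positive and finite, and $\cS\setminus\{(0,0)\}\subset(0,\Lambda]\times X^+$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{continuum}]
Continuity and compactness follow from \eqref{Tbound} and Lemma~\ref{linear} i), ii). Let $\lambda>0$, and suppose either that $(\lambda,u)\in\cS$ or that $u=T(\lambda,u)$. In both cases
\[
Lu\ge\lambda K\ul_\lambda^{-\delta}\ge L\ul_\lambda\qquad\text{on }\{u<\ul_\lambda\},
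\]
so $u\ge\ul_\lambda$ by Lemma~\ref{MP}. The truncation is thus inactive. Hence the two conditions are equivalent, and they imply $u\in X^+$.

It follows that $\cS$ and $\cC$ are closed. By {\bf(R4)}, $\cC$ is unbounded. In particular $\cS\ne\{(0,0)\}$, that is, $\Lambda>0$.

As $\inf K>0$ and $f$ is superlinear, $g(x,t)\ge c_0t$ for some $c_0>0$. Let $(\lambda,u)\in\cS$ with $\lambda>0$. The number $k=\inf_\Omega u/\phi_1$ is positive by \eqref{sizes}, and $Lu\ge\lambda c_0k\phi_1$. Lemma~\ref{MP} gives $u\ge(\lambda c_0k/\lambda_1)\phi_1$, whence $\lambda\le\lambda_1/c_0$.
\end{proof}

For the local analysis we regard $\cS\setminus\{(0,0)\}$ as the zero set of
\[
F:(0,\infty)\times X^+\to Y,\qquad F(\lambda,u)=Lu-\lambda g(u).
\]

\begin{lemm}\label{smooth}
The map $F$ is $C^2$, and $\cL_{\lambda,u}=\partial_uF(\lambda,u)=L-\lambda g'(u)$ is a Fredholm operator of index zero.
\end{lemm}

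\begin{proof}[Proof of Lemma~\ref{smooth}]
Write $g(u)=K\psi^{-\delta}(u/\psi)^{-\delta}+f(u)$. The maps $u\mapsto u/\psi$ and $u\mapsto u$ are bounded and linear from $X$ to $L^\infty(\Omega)$. Superposition with a $C^2$ function is $C^2$ in the uniform norm. Hence $(u/\psi)^{-\delta}$ and $f(u)$ are $C^2$ functions of $u\in X^+$ with values in $L^\infty(\Omega)$. Since $K\psi^{-\delta}$ and $1$ belong to $Y$, $F$ is $C^2$.

Next, $\cL_{\lambda,u}=(L+\lambda\delta Ku^{-\delta-1})-\lambda f'(u)$. The first operator is invertible by Lemma~\ref{linear} iii). The second is compact from $X$ to $Y$ by Lemma~\ref{linear} i).
\end{proof}

Let $(\lambda,u)\in\cS$ with $\lambda>0$, and let $v$ be any weak solution to $(P_\mu)$. By convexity,
\begin{equation}\label{convex}
L(v-u)-\lambda g'(u)(v-u)\ge(\mu-\lambda)\,g(v).
\end{equation}
We call $(\lambda,u)$ \emph{strictly stable} if there is $w\in X$ with $w\ge0$ and $\cL_{\lambda,u}w\ge\rho$. Solutions close to a strictly stable one in $\R\times X$ are strictly stable too, since $2w$ serves for them.

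\begin{lemm}\label{stable}
Let $(\lambda,u)$ be strictly stable. Then:
\begin{itemize}
\item[i)] $\cL_{\lambda,u}:X\to Y$ is invertible;
\item[ii)] $u\le v$ for every weak solution $v$ to $(P_\mu)$ with $\mu\ge\lambda$;
\item[iii)] $\lambda\int_\Omega g'(u)z^2\le\|z\|^2$ for all $z\in Z$.
\end{itemize}
\end{lemm}

\begin{proof}[Proof of Lemma~\ref{stable}]
Write $\cL=L-\lambda g'(u)$ and choose $M$ with $|\lambda g'(u)|\le M\rho/\psi$. Let $y\in L^1(\Omega)$ with $Ly\in L^1_{\rm loc}(\Omega)$. For $t>0$,
\begin{equation}\label{hopf}
y\ge0\ \text{ and }\ \cL y\ge t\rho\quad\Longrightarrow\quad y\ge k\psi,\quad\text{where }k=\frac t{1+M}.
\end{equation}
Indeed, on $\{y<k\psi\}$ we have $Ly\ge(t-Mk)\rho=L(k\psi)$, and Lemma~\ref{MP} applies. In particular $w\asymp\psi$. We deduce that
\begin{equation}\label{sweep}
y\ge-C\psi\ \text{ and }\ \cL y\ge0\quad\Longrightarrow\quad y\ge0 .
\end{equation}
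To see this, take the least $t\ge0$ such that $y+tw\ge0$. If $t>0$, then \eqref{hopf} gives $y+tw\ge cw$ with $c>0$, contrary to the choice of $t$.

By \eqref{sweep}, $\cL$ is injective on $X$, and i) follows from Lemma~\ref{smooth}. By \eqref{convex}, \eqref{sweep} applies to $y=v-u\ge-u$, which gives ii).

For iii), let $z\in Z$ and put $q=z/w$ in $\Omega$. The function $(a,b)\mapsto a^2/b$ is Lipschitz on each cone $\{|a|\le Cb\}$, so $q^2w=z^2/w\in Z$. Picone's identity reads
\[
(z(x)-z(y))^2-(w(x)-w(y))\bigl((q^2w)(x)-(q^2w)(y)\bigr)=w(x)w(y)(q(x)-q(y))^2 .
\]
Its right-hand side is nonnegative. With Lemma~\ref{linear} iv) we obtain
\[
\|z\|^2\ge\langle w,q^2w\rangle=\int_\Omega q^2w\,Lw\ge\lambda\int_\Omega g'(u)z^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{minimal}
For each $\lambda\in(0,\Lambda)$ there is a strictly stable $(\lambda,u_\lambda)\in\cC$. The function $u_\lambda$ is the minimal weak solution to $(P_\lambda)$, and $\lambda\mapsto u_\lambda\in X$ is nondecreasing and of class $C^2$.
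\end{prop}

\begin{proof}[Proof of Proposition~\ref{minimal}]
Take $(\mu,v)\in\cS$ with $\mu>\lambda$, and note that $v\ge\ul_\mu\ge\ul_\lambda$. The continuous map $u\mapsto T(\lambda,\min\{u,v\})$ sends all of $\Cz$ into a bounded subset of $X$. By Schauder's theorem it has a fixed point $u$. On $\{u>v\}$ we have $Lu=\lambda g(v)\le Lv$, so $u\le v$ by Lemma~\ref{MP}. Thus $u=T(\lambda,u)$, that is, $(\lambda,u)\in\cS$.

Since $v\le C\psi$, we have $g(v)\ge c\rho$. So \eqref{convex} shows that $(\lambda,u)$ is strictly stable, with $w$ a multiple of $v-u$. By Lemma~\ref{stable} ii), $u_\lambda=u$ is the minimal weak solution, and it is nondecreasing in $\lambda$.

By Lemma~\ref{stable} i) and the implicit function theorem, a $C^2$ curve of solutions in $X$, parametrized by $\lambda$, passes through $(\lambda,u_\lambda)$. Its nearby points are strictly stable, hence minimal. Therefore $\lambda\mapsto u_\lambda$ is $C^2$.

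Finally, $u_\lambda=T(\lambda,u_\lambda)\to0$ as $\lambda\downarrow0$, by monotonicity and \eqref{Tbound}. So the whole curve lies in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion i) follows from Proposition~\ref{continuum}, Lemma~\ref{linear} i), iv) and $\psi\asymp\phi_{\delta,\beta}$. Assertion iii) is contained in Proposition~\ref{minimal}. Assertion v) holds because $\cC$ is unbounded while $0\le\lambda\le\Lambda$ on $\cC$.

\medskip\noindent\emph{Assertion ii).}
Only the limit $\lambda\uparrow\Lambda$ remains to be studied. Let $\Lambda/2\le\lambda<\Lambda$ and $u=u_\lambda$; the constants below do not depend on $\lambda$. Put $I=\int_\Omega Ku^{1-\delta}$ and $J=\int_\Omega uf(u)$, so that $\|u\|^2=\lambda(I+J)$. Since $u\ge\ul_{\Lambda/2}$, we have $Ku^{-\delta}\le C\rho$, and so
\[
I\le C\int_\Omega\rho u=C\langle\psi,u\rangle\le C\|u\| .
\]
By {\bf(f3)} there is $p>1$ such that $t^2f'(t)\ge p\,tf(t)-C$ for all $t\ge0$. Lemma~\ref{stable} iii) with $z=u$ then gives $-\delta I+pJ-C\le I+J$. Hence $J\le C(1+I)$ and $\|u\|^2\le C(1+\|u\|)$. Thus $\|u\|$ and $J$ are bounded.

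For $\lambda<\mu<\Lambda$ we have $\langle u_\lambda,u_\mu-u_\lambda\rangle=\lambda\int_\Omega g(u_\lambda)(u_\mu-u_\lambda)\ge0$. As in Cartan's classical argument for increasing potentials, this gives
\[
\|u_\mu-u_\lambda\|^2\le\|u_\mu\|^2-\|u_\lambda\|^2 .
\]
The norms are therefore nondecreasing and bounded, and $u_\lambda$ converges in $\Hs$ to its pointwise supremum $u_\Lambda\ge\ul_{\Lambda/2}$.

The bound on $J$ gives $\int_{\{u_\lambda>k\}}f(u_\lambda)\le C/k$ for all $k>0$. So the functions $f(u_\lambda)$ are uniformly integrable and converge to $f(u_\Lambda)$ in $L^1(\Omega)$. The terms $Ku_\lambda^{-\delta}\le C\rho$ converge in $L^1_{\rm loc}(\Omega)$ by dominated convergence. Hence $u_\Lambda$ is a weak solution to $(P_\Lambda)$.

\medskip\noindent\emph{Assertion iv).}
Let $u_\Lambda$ be bounded. By \eqref{Tbound}, $(u_\lambda)$ is bounded in $X$. Thus $u_\lambda\to u_\Lambda$ uniformly, and $(\Lambda,u_\Lambda)\in\cC$. Write $\cL=\cL_{\Lambda,u_\Lambda}$.

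\smallskip\noindent\emph{Step 1: the kernel.}
The operator $\cL$ is not invertible, since otherwise the implicit function theorem would give solutions with $\lambda>\Lambda$. As its index is zero, $\ker\cL\ne\{0\}$.

For $z\in Z$ and $\lambda$ near $\Lambda$ we have $|g'(u_\lambda)|z^2\le C\rho\psi$. So the inequality of Lemma~\ref{stable} iii) persists at $(\Lambda,u_\Lambda)$. If $z\in\ker\cL$, we apply it to $|z|$ and get
\[
\|z\|^2=\Lambda\int_\Omega g'(u_\Lambda)z^2\le\bigl\||z|\bigr\|^2 .
\]
By the formula for the norm, this forces $z(x)z(y)\ge0$ for all $x,y$. Thus no element of $\ker\cL$ changes sign, and $z\mapsto\int_\Omega z$ is injective on $\ker\cL$. Consequently $\ker\cL=\R e$, with $e\ge0$ and $\int_\Omega e=1$. By Lemma~\ref{linear} iv),
\begin{equation}\label{orth}
\int_\Omega e\,\cL z=\int_\Omega z\,\cL e=0\qquad(z\in X).
\end{equation}

\smallskip\noindent\emph{Step 2: the curve.}
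Consider the $C^2$ map $\Psi(\lambda,u)=\bigl(F(\lambda,u),\int_\Omega(u-u_\Lambda)\bigr)$ with values in $Y\times\R$. Its derivative at $(\Lambda,u_\Lambda)$ is
\[
(\mu,z)\mapsto\Bigl(\cL z-\mu\,g(u_\Lambda),\ \int_\Omega z\Bigr),
\]
which is Fredholm of index zero. If $(\mu,z)$ is in its kernel, then $\mu=0$ by \eqref{orth}, and then $z=0$ by Step 1. So the inverse function theorem applies. The zeros of $F$ near $(\Lambda,u_\Lambda)$ in $\R\times X$ are exactly the points of the $C^2$ curve $(\lambda(t),u(t))=\Psi^{-1}(0,t)$, which lies in $\cC$ by connectedness.

The curve also contains every $(\lambda,u)\in\cS$ that is close to $(\Lambda,u_\Lambda)$ in $\R\times\Cz$. Indeed,
\[
(L+V)(u-u_\Lambda)=(\lambda-\Lambda)g(u_\Lambda)+\lambda\bigl(f(u)-f(u_\Lambda)\bigr),
\]
where $V=\lambda\delta K\int_0^1(ru+(1-r)u_\Lambda)^{-\delta-1}dr$. Since $u,u_\Lambda\ge\ul_{\Lambda/2}$, we have $0\le V\le M\rho/\psi$ with a fixed $M$. The right-hand side is small in $Y$, so $\|u-u_\Lambda\|_X$ is small by Lemma~\ref{linear} iii).

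\smallskip\noindent\emph{Step 3: the bending.}
Since $\lambda(t)\le\Lambda=\lambda(0)$, we have $\lambda'(0)=0$. Differentiating $\Psi(\lambda(t),u(t))=(0,t)$ at $t=0$ gives $u'(0)=e$. A second differentiation gives
\[
\cL u''(0)=\lambda''(0)\,g(u_\Lambda)+\Lambda\,g''(u_\Lambda)e^2,
\]
with all terms in $Y$. By \eqref{orth},
\[
\lambda''(0)\int_\Omega g(u_\Lambda)\,e=-\Lambda\int_\Omega g''(u_\Lambda)\,e^3 .
\]
Here $g''(u_\Lambda)\ge0$ in $\Omega$. Moreover $g''(u_\Lambda)>0$ in a strip $U=\{0<d<\varepsilon\}$, where the singular term dominates. The function $e$ does not vanish identically in $U$. If it did, any nonzero $\zeta\in C_c^\infty(U)$ with $\zeta\ge0$ would give
\[
0=\Lambda\int_\Omega g'(u_\Lambda)\,e\,\zeta=\int_\Omega e\,L\zeta<0,
\]
because $L\zeta<0$ outside $U$. Hence $\lambda''(0)<0$.
\end{proof}

\section{Applications}\label{sec-app}

The existence and regularity results for $(P_s)$, which are the starting point of \cite{AGS}, were not used above. They follow from the same tools.

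\begin{coro}\label{pure}
For all $\delta>0$ and $0\le\beta<2s$, Problem $(P_s)$ has exactly one solution in $\Cz$. It belongs to $C^\gamma(\R^N)\cap C^+_{\phi_{\delta,\beta}}(\Omega)$, and it belongs to $\Hs$ if and only if \eqref{H} holds.
\end{coro}

\begin{proof}[Proof of Corollary~\ref{pure}]
The first paragraph of the proof of Proposition~\ref{continuum} applies to $f=0$ and does not use \eqref{H}. In that case the range of $T(1,\cdot)$ is bounded in $X$, so Schauder's theorem gives a solution $u\in X^+$. It is unique by Lemma~\ref{MP}. Lemma~\ref{linear} gives its regularity, and $u\in\Hs$ under \eqref{H}.

Conversely, if $u\in\Hs$, then $\int_\Omega u^2d^{-2s}<\infty$ by \eqref{ext}. For $\sigma>1$ we have $u\asymp d^\gamma$, so this is \eqref{H}. For $\sigma\le1$, \eqref{H} always holds.
\end{proof}

\begin{rema}
Theorem~\ref{main} holds for $f(t)=t^p$ with any $p>1$, although this function is not $C^2$ at the origin when $p<2$. It suffices to write $u^p=\psi^p(u/\psi)^p$ in the proof of Lemma~\ref{smooth}.
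\end{rema}

\appendix
\section{}

Here a subscript $\varepsilon$ denotes convolution with a standard mollifier supported in $B_\varepsilon$. For $w\in L^1(\Omega)$ we have $Lw_\varepsilon=(Lw)_\varepsilon$ in $\{d>\varepsilon\}$. The following proof is Kato's argument.

\begin{proof}[Proof of Lemma~\ref{MP}]
Let $h=Lw$, and let $w\le\overline w\in\Cz$. Choose a smooth convex function $j$ with $j=0$ on $(-\infty,0]$ and $0<j'\le1$ on $(0,\infty)$. By convexity,
\[
L\,j(w_\varepsilon)\le j'(w_\varepsilon)\,h_\varepsilon\qquad\text{in }\{d>\varepsilon\}.
\]
As $\varepsilon\to0$, $j(w_\varepsilon)\to j(w)$ in $L^1(\R^N)$, and the right-hand side tends to $j'(w)h\le0$ in $L^1_{\rm loc}(\Omega)$. So $v=j(w)\ge0$ satisfies $Lv\le0$ in the sense of distributions, and $Lv_\varepsilon\le0$ in $\{d>\varepsilon\}$.

If $v_\varepsilon\in C_c^\infty(\R^N)$ has a positive maximum, then $Lv_\varepsilon>0$ at each maximum point. Such a point must lie in $\{d\le\varepsilon\}$. Therefore $\max v_\varepsilon\le\sup_{\{d\le2\varepsilon\}}|\overline w|$, which tends to $0$. Hence $v=0$, that is, $w\le0$.
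\end{proof}

\begin{rema}\label{rem-test}
In \cite{AGS} the equation is tested against all bounded $\zeta$ with compact support in $\Omega$ and $L\zeta\in L^\infty(\Omega)$. Off the support of such a $\zeta$, $L\zeta$ is smooth and decays like $|x|^{-N-2s}$. Thus $L\zeta\in L^\infty(\R^N)\cap L^2(\R^N)$. Testing a weak solution in the sense of Definition~\ref{def-sol} with $\zeta_\varepsilon$, and using dominated convergence, gives $\int_\Omega uL\zeta=\lambda\int_\Omega g(u)\zeta$. By Plancherel's theorem, $\zeta\in\Hs$ and the left-hand side equals $\langle u,\zeta\rangle$ whenever $u\in\Hs$. This covers all solutions in $\cS$ and the function $u_\Lambda$ of Theorem~\ref{main}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AGS} Adimurthi, J. Giacomoni and S. Santra, {\it Positive solutions to a fractional equation with singular nonlinearity}, J. Differential Equations, 265 (2018), 1191--1226. Statements are numbered as in arXiv:1706.01965.

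\bibitem{Am} H. Amann, {\it Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev., 18 (1976), 620--709.

\bibitem{AGW} R. Arora, J. Giacomoni and G. Warnault, {\it Regularity results for a class of nonlinear fractional Laplacian and singular problems}, arXiv:2009.11630.

\bibitem{ANR} R. Arora, P.-T. Nguyen and V.~D. R\u adulescu, {\it A large class of nonlocal elliptic equations with singular nonlinearities}, arXiv:2211.06634.

\bibitem{BDMP} B. Barrios, I. De Bonis, M. Medina and I. Peral, {\it Semilinear problems for the fractional laplacian with a singular nonlinearity}, Open Math., 13 (2015), 390--407.

\bibitem{BGP} B. Bougherara, J. Giacomoni and S. Prashanth, {\it Analytic global bifurcation and infinite turning points for very singular problems}, Calc. Var. Partial Differential Equations, 52 (2015), 829--856.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, {\it Heat kernel estimates for the Dirichlet fractional Laplacian}, J. Eur. Math. Soc., 12 (2010), 1307--1329.

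\bibitem{CC} A. C\'ordoba and D. C\'ordoba, {\it A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA, 100 (2003), 15316--15317.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, {\it Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal., 58 (1975), 207--218.

\bibitem{CRT} M.~G. Crandall, P.~H. Rabinowitz and L. Tartar, {\it On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations, 2 (1977), 193--222.

\bibitem{Da} E.~N. Dancer, {\it Real analyticity and non-degeneracy}, Math. Ann., 325 (2003), 369--392.

\bibitem{DGPS} R. Dhanya, J. Giacomoni, S. Prashanth and K. Saoudi, {\it Global bifurcation and local multiplicity results for elliptic equations with singular nonlinearity of super exponential growth in $\R^2$}, Adv. Differential Equations, 17 (2012), 369--400.

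\bibitem{FS} R.~L. Frank and R. Seiringer, {\it Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal., 255 (2008), 3407--3430.

\bibitem{GMS} J. Giacomoni, T. Mukherjee and K. Sreenadh, {\it Positive solutions of fractional elliptic equation with critical and singular nonlinearity}, Adv. Nonlinear Anal., 6 (2017), 327--354.

\bibitem{GG} T. Godoy and A. Guerin, {\it Regularity of the lower positive branch for singular elliptic bifurcation problems}, Electron. J. Differential Equations, 2019, No. 49, 1--32.

\bibitem{HMV} J. Hern\'andez, F.~J. Mancebo and J.~M. Vega, {\it On the linearization of some singular, nonlinear elliptic problems and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 19 (2002), 777--813.

\bibitem{LM} A.~C. Lazer and P.~J. McKenna, {\it On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc., 111 (1991), 721--730.

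\bibitem{Ra} P.~H. Rabinowitz, {\it Some global results for nonlinear eigenvalue problems}, J. Funct. Anal., 7 (1971), 487--513.

\bibitem{RS} X. Ros-Oton and J. Serra, {\it The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl., 101 (2014), 275--302.

\bibitem{MEMS} {\it Regularity of stable and extremal solutions to fractional MEMS equations}, preprint (2026), arXiv:2612.23683.

\end{thebibliography}
\end{document}
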